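\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{booktabs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Len}{Length}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Capped cylinders pack less densely than the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Kusner showed that unit radius cylinders of length $t$ with hemispherical caps pack $\mathbb{R}^3$ with density at most $\pi/\sqrt{12}+10/t$. This paper shows that the true correction is negative. For $t\ge 8/5$ the density is at most $\frac{\pi}{\sqrt{12}}\cdot\frac{t+4/3}{t+17/12}$. Consequently, every capped cylinder has packing density strictly below $\pi/\sqrt{12}$, and the gap has exact order $1/t$. For cylinders with flat ends, the bound $\pi/\sqrt{12}+10/t$ improves to $\pi/\sqrt{12}+7/(12t)$.
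\end{abstract}

\maketitle

\section{Introduction}
A.~Bezdek and W.~Kuperberg \cite{BK} proved that bi-infinite circular cylinders have packing density $\pi/\sqrt{12}=0.9068\dots$ in $\mathbb{R}^3$. For unit radius cylinders of finite length $t$ with hemispherical caps, two upper bounds are available. G.~Fejes T\'oth and W.~Kuperberg \cite{FK} extended Blichfeldt's method to outer parallel bodies. With Blichfeldt's modified gauge (see \cite[\S\S 2, 4]{FFV} for the integrals), their theorem bounds the density by
\begin{equation}\label{fk}
\frac{t+\frac43}{(1.0620\dots)\,t+1.5817\dots}\qquad (t\ge 0).
\end{equation}
Kusner \cite{Ku} adapted the argument of \cite{BK} and obtained the bound
\begin{equation}\label{ku}
\frac{t+\frac43}{\frac{\sqrt{12}}{\pi}(t-2t_0)+2t_0+\frac43}\qquad (t\ge 2t_0,\quad t_0=48.32\dots).
\end{equation}
In the other direction, stacking hexagonal layers of parallel capped cylinders, as in a densest sphere packing, gives density
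\begin{equation}\label{tj}
\frac{\pi}{\sqrt{12}}\cdot\frac{t+\frac43}{t+\frac{2\sqrt6}{3}},
\end{equation}
which Torquato and Jiao \cite{TJ} conjecture to be optimal.

Apart from nearly spherical bodies, I know of no upper bounds better than (\ref{fk}) and (\ref{ku}). Both exceed $\pi/\sqrt{12}$ when $t\ge 3$, so they leave open whether the ends of long capped cylinders help or hinder a packing. This paper shows that they hinder it. The new bound holds for all $t\ge 8/5$ and improves on (\ref{fk}) and (\ref{ku}) throughout that range.

\subsection{Synopsis}
The framework comes from \cite{BK} and \cite{Ku}. Space is divided into the Dirichlet cells of the axes, each cell is sliced perpendicular to its axis, and each slice is truncated at radius $2/\sqrt3$. Kusner shows that a slice has area at least $\sqrt{12}$ if no axis ends nearby. All other slices, and the regions around the caps, are counted in \cite{Ku} as completely filled.

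Both losses are addressed here. Surround a point of an axis by a sphere of radius $\sqrt3$. The other capped cylinders cut disjoint footprints from this sphere. Footprints on an auxiliary sphere are a familiar tool for kissing numbers; see \cite{BW} for the case of cylinders. The new step is to bound the part of a cell taken by a neighbor in terms of that neighbor's footprint. A neighbor that ends near a slice can take more area than the argument of \cite{BK} allows, but its footprint is then longer by a compensating amount. As a result, \emph{every} slice has area at least $\sqrt{12}$. A second footprint estimate, based on the spherical isoperimetric inequality, shows that the density around a cap is less than $\pi/\sqrt{12}$.

\subsection{Objects considered}
The terminology follows \cite{Ku}. A \emph{$t$-cylinder} is a solid right circular cylinder of radius $1$ and length $t$. A \emph{capped $t$-cylinder} is the closed unit neighborhood of a segment of length $t$, called its \emph{axis}. Its volume is $\pi(t+\frac43)$. The endpoints of the axis are its \emph{ends}. Two capped cylinders have disjoint interiors exactly when their axes are at distance at least $2$.

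\subsection{Packings and densities}
A \emph{packing} is a family $\mathscr{C}=\{C_i\}_{i\in I}$ of bodies with pairwise disjoint interiors. Write $B(R)$ for the closed ball of radius $R$ about the origin. For $R\le R'$, the \emph{density} and \emph{upper density} are
$$\rho(\mathscr{C},R,R')=\sum_{C_i\subseteq B(R)}\frac{\Vol(C_i)}{\Vol(B(R'))},\qquad \rho^+(\mathscr{C})=\limsup_{R\to\infty}\rho(\mathscr{C},R,R).$$
Let $\rho_{\max}(t)$ be the supremum of $\rho^+$ over all packings by capped $t$-cylinders.

\section{The Main Results}
Throughout, $r_0=2/\sqrt3$.

\begin{theorem}\label{main}
Let $t\ge 8/5$ and $R\ge r_0$. Every packing $\mathscr{C}$ of $\mathbb{R}^3$ by capped $t$-cylinders satisfies
$$\rho(\mathscr{C},R-r_0,R)\le\frac{\pi}{\sqrt{12}}\cdot\frac{t+\frac43}{t+\frac{17}{12}}.$$
The same bound holds for $\rho^+(\mathscr{C})$.
\end{theorem}

The proof occupies Sections \ref{setup}--\ref{calc}.

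\begin{corollary}\label{gap}
For every $t\ge0$, $\rho_{\max}(t)<\pi/\sqrt{12}$. For $t\ge 8/5$,
$$\frac{0.075}{t+2}\le\frac{\pi}{\sqrt{12}}-\rho_{\max}(t)\le\frac{0.272}{t}.$$
\end{corollary}

\begin{proof}
The left inequality follows from Theorem \ref{main}, and the right one from (\ref{tj}). For $t\le 8/5$, the bound (\ref{fk}) is less than $0.895$.
\end{proof}

\begin{corollary}\label{flat}
Let $t\ge 18/5$. Every packing $\mathscr{Z}$ of $\mathbb{R}^3$ by $t$-cylinders satisfies
$$\rho^+(\mathscr{Z})\le\frac{\pi}{\sqrt{12}}\cdot\frac{t}{t-\frac7{12}}.$$
\end{corollary}

\begin{proof}
As in \cite{Ku}, inscribe a capped $(t-2)$-cylinder in each $t$-cylinder. The resulting packing has upper density at least $\rho^+(\mathscr{Z})\,(t-\frac23)/t$. Apply Theorem \ref{main} to it.
\end{proof}

\section{Set Up}\label{setup}
Fix finitely many capped cylinders $C_i$ with disjoint interiors and axes $a_i$. The \emph{truncated Dirichlet cell} of $C_i$ is
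$$D_i=\{y:\ \dist(y,a_i)\le r_0\ \text{ and }\ \dist(y,a_i)\le\dist(y,a_j)\text{ for all }j\}.$$
Distinct cells meet in sets of volume zero. Indeed, $\dist(y,a_i)^2-\dist(y,a_j)^2$ is a $C^1$ function with gradient $2(p_j-p_i)\ne0$, where $p_i$ and $p_j$ are the points of $a_i$ and $a_j$ nearest to $y$.

For $x\in a_i$, the \emph{slice} $d_x$ is the intersection of $D_i$ with the plane through $x$ normal to $a_i$. For an end $x$ of $a_i$, the \emph{end piece} $E_x$ is the part of $D_i$ lying beyond that plane. On $d_x$ and on $E_x$, the distance to $a_i$ equals the distance to $x$. Placing $x$ at the origin leads to the following definition, in which $\mathbb{S}^2$ is the unit sphere.

\begin{definition}
A \emph{neighbor} is a closed segment, ray or line $a$ with $\dist(0,a)\ge2$. Its \emph{territory} and \emph{footprint} are
\begin{align*}
T&=\{y:\dist(y,a)<|y|\}=\bigcup_{p\in a}\{y:2y\cdot p>|p|^2\},\\
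\Omega&=\{n\in\mathbb{S}^2:\dist(\sqrt3\,n,a)<1\}.
\end{align*}
\end{definition}

With $x\in a_i$ as the origin, each $a_j$ with $j\ne i$ is a neighbor. The slice $d_x$ is a disk of radius $r_0$ with the territories $T_j$ removed. The end piece $E_x$ is a half-ball of radius $r_0$ with the territories removed. The footprints $\Omega_j$ are pairwise disjoint, because $\sqrt3\,\Omega_j$ lies in the interior of $C_j$.

\begin{lemma}\label{basic}
Let $a$ be a neighbor, and let $\nu$ be the unit vector pointing to its point nearest the origin.
\begin{enumerate}
\item[(i)] The complement of $T$ is closed and convex, and contains $B(1)$.
\item[(ii)] Every $p\in a$ satisfies $p\cdot\nu\ge2$, and every $y\in T$ satisfies $y\cdot\nu>2-|y|$.
\item[(iii)] If $n\in\mathbb{S}^2$, $p\in a$ and $2r_0\,n\cdot p\ge|p|^2$, then
$$|\sqrt3\,n-p|^2\le1-\tfrac12(|p|^2-4).$$
If $r_0n\in T$, then $n\in\Omega$.
\end{enumerate}
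\end{lemma}

\begin{proof}
The set $T$ is a union of open half-spaces at distances $|p|/2\ge1$ from the origin, which gives (i). Convexity of $a$ gives $p\cdot\nu\ge2$. Hence $\dist(y,a)\ge2-y\cdot\nu$, and (ii) follows. Since $2\sqrt3=3r_0$, the hypothesis of (iii) gives
$$|\sqrt3\,n-p|^2=3-3r_0\,n\cdot p+|p|^2\le3-\tfrac12|p|^2.$$
If $r_0n\in T$, this inequality is strict for some $p\in a$, and its right side is at most $1$.
\end{proof}

\section{Every Point Is Qualified}\label{slices}
Adapting a term from \cite{Ku}, call a point $x$ of an axis \emph{qualified} if $\Area(d_x)\ge\sqrt{12}$.

\begin{proposition}\label{qual}
If all axes have length at least $8/5$, then every point of every axis is qualified.
\end{proposition}

This will follow from an inequality for a single neighbor. Fix a plane $P$ through the origin. Let $Q=P\cap B(r_0)$, let $S$ be the circle bounding $Q$, and set
$$k=\frac23-\frac{\sqrt3}{\pi}=0.1153\dots,\qquad\text{so that}\qquad\pi r_0^2-2\pi k=\sqrt{12}.$$

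\begin{proposition}\label{pair}
Every neighbor of length at least $8/5$ satisfies
$$\Area(T\cap Q)\le k\,\Len(\Omega\cap P).$$
\end{proposition}

Three lemmas are needed. The angle $\omega_0=\arccos(\sqrt3-1)$ in the first, and the parabolic comparison behind the second, are due to Bezdek and Kuperberg \cite{BK}. The third deals with the ends.

\begin{lemma}\label{arc}
The set $T\cap S$ is empty or is a single open arc of angle $2\omega\le2\omega_0$.
\end{lemma}

\begin{proof}
Let $\bar p$ denote the orthogonal projection of $p$ to $P$. Call $p\in a$ \emph{active} if the half-space $2y\cdot p>|p|^2$ meets $S$, that is, if $|p|^2-2r_0|\bar p|<0$. Since $|p|^2\ge4$, an active point satisfies
$$\dist(p,P)^2=|p|^2-|\bar p|^2<|p|^2-\tfrac3{16}|p|^4\le1.$$
Every point $p$ between two active points therefore has $\dist(p,P)<1$, and so $|\bar p|>\sqrt3$. With respect to arc length on $a$, the second derivative of $|\bar p|$ is at most $1/|\bar p|$. Between two active points, the second derivative of $|p|^2-2r_0|\bar p|$ is thus at least $2-2r_0/\sqrt3>0$. It follows that the active points form an interval.

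Each active point contributes an open arc of $S$ whose midpoint $r_0\bar p/|\bar p|$ varies continuously with $p$. Hence $T\cap S$ is connected. By Lemma \ref{basic}(ii) it lies in the half-space $y\cdot\nu>2-r_0$, and $(2-r_0)/r_0=\cos\omega_0$.
\end{proof}

Suppose the arc is not empty. Choose coordinates in which $P=\{y_3=0\}$ and the arc is $S\cap\{y_1>c\}$, with endpoints
$$y_\pm=(c,\pm w,0),\qquad c=r_0\cos\omega,\qquad w=r_0\sin\omega.$$
Lemma \ref{arc} gives
\begin{equation}\label{cw}
c\ge2-r_0,\qquad w\le2\sqrt{r_0-1}<0.787.
\end{equation}
The circular segment $Q^+=Q\cap\{y_1>c\}$ has area $r_0^2\omega-wc$.

\begin{lemma}\label{segment}
If $\omega\le\pi/6$, then $\Area(Q^+)\le2k\omega$. If $\pi/6\le\omega\le\omega_0$, then
$$\Area(Q^+)-\tfrac43w(1-c)\le2k\omega.$$
\end{lemma}

\begin{proof}
The first claim says that $wc\ge\sqrt{12}\,\omega/\pi$. The function $wc=\frac23\sin2\omega$ is concave on $[0,\pi/6]$, and equality holds at both endpoints.

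The second claim says that $\frac13w(4-c)\ge\sqrt{12}\,\omega/\pi$. The left side has second derivative $-\frac43w(1-c)\le0$, and equality holds at $\pi/6$. At $\omega_0$ the left side is $0.8272\dots$, while the right side is less than $0.827$ because $\omega_0<3/4$.
\end{proof}

\begin{lemma}\label{key}
Suppose $a$ has length at least $8/5$ and $\omega>\pi/6$. Then there is a number $N\ge0$ such that
$$\Len(\Omega\cap P)\ge2\omega+\frac{N}{4\sqrt3}\qquad\text{and}\qquad\Area(Q^+\smallsetminus T)\ge\frac43w(1-c)-\frac{kN}{4\sqrt3}.$$
\end{lemma}

\subsection{Trading area for footprint}
The following steps prove Lemma \ref{key}. Note that $\omega>\pi/6$ means $c<1$.

\smallskip
\emph{Step 1: The footprint.} Let $p_\pm$ be the points of $a$ nearest to $y_\pm$. As $y_\pm$ lie on the boundary of $T$,
$$2y_\pm\cdot p_\pm=|p_\pm|^2.$$
If $p_+=p_-$, then $(c,0,0)$ lies on a plane at distance $|p_+|/2\ge1$ from the origin, contradicting $c<1$. So $p_+\ne p_-$. Nearest point projection does not increase distances, so $|p_+-p_-|\le2w<8/5$. Hence $p_+$ and $p_-$ are not both endpoints of $a$. After a reflection, assume that $p_+$ is not an endpoint. This is the only use of the length hypothesis.

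Set $N=|p_+|^2-4\ge 0$ and $n_+=y_+/r_0$. By Lemma \ref{basic}(iii), $N\le2$ and
$$|\sqrt3\,n_+-p_+|\le\sqrt{1-N/2}\le1-N/4.$$
Thus $\Omega$ contains every direction at angle less than $N/(4\sqrt3)$ from $n_+$. By the same lemma, it contains the directions of the arc $T\cap S$. This proves the first inequality.

\smallskip
\emph{Step 2: Affine coordinates.} Write $p_+=p_-+\sigma e$, where $\sigma>0$ and $e=(e_1,e_2,e_3)$ is a unit vector. Put $p(s)=p_-+se$, and define affine functions on $P$ by
$$\ell(y)=(y-p_-)\cdot e,\qquad L(y)=2y\cdot p_--|p_-|^2.$$
For every real $s$,
\begin{equation}\label{pencil}
2y\cdot p(s)-|p(s)|^2=L(y)+2s\,\ell(y)-s^2.
\end{equation}
Since $p_+$ is not an endpoint, $y_+-p_+$ is normal to $e$. Therefore $\ell(y_+)=\sigma$, and (\ref{pencil}) gives $L(y_+)=-\sigma^2$. Since $p_-$ is nearest to $y_-$, we have $\ell(y_-)\le0$. Also $L(y_-)=0$. Define
\begin{gather*}
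\tau=\ell(y_+)-\ell(y_-)=2we_2,\qquad q=\sigma/\tau\in(0,1],\\
u=\sigma(1-q/2),\qquad h=\sigma(1-q),\qquad v=\tau(1-q)^2.
\end{gather*}
From $\tau\le2w$ and (\ref{cw}), it follows that $u\le\tau/2<1$ and $h\le\tau/4<0.4$.

Let $s_*=q\sigma/2$ and $p_*=p(s_*)$. Then $p_*\in a$ and $p_+=p_*+ue$. By (\ref{pencil}), the function $G(y)=2y\cdot p_*-|p_*|^2$ equals $-u^2$ at both $y_+$ and $y_-$. Hence $p_*$ has the form $(m,0,b)$, with
\begin{equation}\label{mc}
2mc=|p_*|^2-u^2.
\end{equation}
In particular $m>0$. Since $G=L+2s_*\ell-s_*^2$, the map $y\mapsto(\ell,L)$ has Jacobian of absolute value $2me_2=m\tau/w>0$. So $(\ell,L)$ is an affine coordinate system on $P$.

\smallskip
\emph{Step 3: The area retained.} Let
$$\Gamma=\{y\in P:\ 0\le\ell(y)\le\sigma,\ L(y)=-\ell(y)^2\}.$$
On $\Gamma$, the expression (\ref{pencil}) equals $-(\ell-s)^2\le 0$, so $\Gamma$ misses $T$. Taking $s=s_*\le\sigma/2$ shows that $G\ge-u^2$ on $\Gamma$, that is, $y_1\ge c$. By Lemma \ref{basic}(i), the convex hull $K$ of $\Gamma\cup\{y_-\}$ misses $T$, and it lies in $\{y_1\ge c\}$.

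Every point of $K$ with $y_1>c$ belongs to $Q$. Otherwise, the segment joining that point to $(c,0,0)\in K$ would cross the arc $T\cap S$. Therefore $\Area(Q^+\smallsetminus T)\ge\Area(K)$.

In the coordinates $(\ell,L)$, the set $K$ is the region between the graph of $L=-\max(\ell,0)^2$ over $[\sigma-\tau,\sigma]$ and its chord. In those coordinates it has area $\tau\sigma^2/2-\sigma^3/3$. Dividing by the Jacobian gives
$$\Area(K)=\frac wm\,\sigma^2\Big(\frac12-\frac q3\Big)=\frac wm\Big(\frac23u^2-\frac16h^2\Big).$$
Let $\varepsilon=|p_*-(2,0,0)|$. Since $|p_*|^2\ge4$,
$$\varepsilon^2=|p_*|^2-4m+4\le2(|p_*|^2-2m).$$
With (\ref{mc}) this yields $u^2\ge2m(1-c)+\varepsilon^2/2$. Consequently
\begin{equation}\label{areaK}
\Area(K)\ge\frac43w(1-c)-\frac{w}{6m}(h^2-2\varepsilon^2).
\end{equation}

\smallskip
\emph{Step 4: The error term.} The aim is to show that
\begin{equation}\label{trade}
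mN\ge8(h^2-2\varepsilon^2).
\end{equation}
Let $A=p_*\cdot e$. At the midpoint $(c,0,0)$ of $y_+$ and $y_-$, the value of $\ell$ is $\sigma-\tau/2$. Thus
$$ce_1-A=\sigma-\tau/2-s_*=-v/2.$$
The definition of $\varepsilon$ gives $2e_1\ge A-\varepsilon$, so $2A-v\ge c(A-\varepsilon)$. Since $2-r_0\le c<1$,
$$A\ge\frac{v-c\varepsilon}{2-c}\ge\frac{\sqrt3}{2}v-\varepsilon.$$
It follows that
$$N=|p_*|^2-4+2uA+u^2\ge u^2+\sqrt3\,uv-2u\varepsilon.$$

If $h^2\le2\varepsilon^2$, then (\ref{trade}) is trivial. Otherwise $q<1$, and $\varepsilon=\zeta h$ for some $\zeta\in[0,1]$. Put $z=q/(2-2q)>0$. Then $u=(1+z)h$ and $uv=\frac12(1+1/z)h^2$. Using $z^2\ge z-\frac14$,
\begin{align*}
\frac{N}{h^2}&\ge(1+z)^2+\frac{\sqrt3}{2}\Big(1+\frac1z\Big)-2\zeta(1+z)\\
&\ge1.6+3z+\frac{0.86}{z}-2\zeta(1+z).
\end{align*}
The last expression is affine in $\zeta$. At $\zeta=0$ it is at least $1.6+2\sqrt{2.58}>4.8$, and at $\zeta=1$ it is at least $-0.4+2\sqrt{0.86}>1.4$. Hence $N/h^2\ge4.8-3.4\zeta$. Also $m\ge2-\varepsilon\ge2-0.4\zeta$. Multiplying,
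$$\frac{mN}{h^2}\ge9.6-9\zeta\ge8-16\zeta^2,$$
where the second inequality holds because $16\zeta^2-9\zeta+1.6$ has negative discriminant. This is (\ref{trade}).

The term subtracted in (\ref{areaK}) is therefore at most $wN/48$. Since $w/48<0.0164<k/(4\sqrt3)$, Lemma \ref{key} follows. \qed

\subsection{Summing over neighbors}

\begin{proof}[Proof of Proposition \ref{pair}]
The complement of $T$ is convex. If $T$ misses $S$, it therefore misses $Q$. Otherwise $T\cap Q\subseteq Q^+$, and $\Len(\Omega\cap P)\ge2\omega$ by Lemma \ref{basic}(iii). For $\omega\le\pi/6$, Lemma \ref{segment} finishes the proof. For $\omega>\pi/6$, Lemmas \ref{segment} and \ref{key} give
$$\Area(T\cap Q)\le2k\omega+\frac{kN}{4\sqrt3}\le k\,\Len(\Omega\cap P).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{qual}]
Place $x$ at the origin, and let $P$ be the plane of $d_x$. The sets $\Omega_j\cap P$ are disjoint subsets of a unit circle. By Proposition \ref{pair}, $\Area(d_x)\ge\pi r_0^2-2\pi k=\sqrt{12}$.
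\end{proof}

\section{End Pieces}\label{ends}

\begin{proposition}\label{end}
Every end piece has volume at least $\frac{17}{24}\sqrt{12}$.
\end{proposition}

Fix a neighbor $a$ and a closed hemisphere $H\subseteq\mathbb{S}^2$. For $1<r<r_0$, let
$$W_r=\{n\in\mathbb{S}^2:rn\in T\}.$$
The next two lemmas show that $W_r$ is small and lies well inside $\Omega$. The third turns this into a comparison of areas within $H$.

\begin{lemma}\label{small}
$\Area(W_r)\le3\pi(1-1/r)$.
\end{lemma}

\begin{proof}
Choose coordinates with $\nu=(1,0,0)$ and $a\subseteq\{y_3=0\}$. By Lemma \ref{basic}(ii), $\dist(rn,a)^2\ge(2-rn_1)^2+r^2n_3^2$. So every $n\in W_r$ satisfies $4-4rn_1<r^2n_2^2$.

Write $n_1=1-\xi$ and $n_2=\sqrt{\xi(2-\xi)}\cos\chi$, where $\chi$ is the longitude about $\nu$. The area element is $\mathrm{d}\xi\,\mathrm{d}\chi$, and the inequality becomes
$$\xi\Big(1-\frac{r(2-\xi)}{4}\cos^2\chi\Big)<1-\frac1r.$$
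If $\xi\ge1-1/r$, then $r(2-\xi)/4\le(r+1)/4<5/9$, so $\xi(1-\frac59\cos^2\chi)<1-1/r$. This conclusion also holds when $\xi<1-1/r$. Hence
$$\Area(W_r)\le\Big(1-\frac1r\Big)\int_0^{2\pi}\frac{\mathrm{d}\chi}{1-\frac59\cos^2\chi}=3\pi\Big(1-\frac1r\Big).\qedhere$$
\end{proof}

\begin{lemma}\label{inside}
The footprint $\Omega$ contains the open angular $\delta$-neighborhood of $W_r$, where $\delta=\pi/6-\arccos(1/r)$.
\end{lemma}

\begin{proof}
A direction $n\in W_r$ makes an angle less than $\arccos\frac{d}{2r}$ with some $p\in a$, where $d=|p|\in[2,2r)$. The function $\arccos\frac{d}{2r_0}-\arccos\frac{d}{2r}$ equals $\delta$ at $d=2$. Its derivative in $d$ is $(4r^2-d^2)^{-1/2}-(4r_0^2-d^2)^{-1/2}>0$. So any $n'$ within $\delta$ of $n$ makes an angle less than $\arccos\frac{d}{2r_0}$ with $p$. Then $r_0n'\in T$, and Lemma \ref{basic}(iii) applies.
\end{proof}

The isoperimetric inequality of L\'evy and Schmidt (see \cite{FLM}) will be used in the following form. If a Borel subset of $\mathbb{S}^2$ has the area of a cap of angular radius $\alpha>0$, and $\alpha+\delta\le\pi$, then its open $\delta$-neighborhood has at least the area of a cap of angular radius $\alpha+\delta$.

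\begin{lemma}\label{ratio}
Let $X=(1-1/r)/(1-1/r_0)$ and $F(X)=3X/(1+0.7\sqrt X)^2$. Then
$$\Area(W_r\cap H)\le F(X)\,\Area(\Omega\cap H).$$
\end{lemma}

\begin{proof}
Assume the left side is positive. Put $\theta=\frac12\arccos(1/r)$, $s=\sin\theta$ and $s_0=\sin\frac{\pi}{12}$. Then $2s^2=1-1/r$, $X=s^2/s_0^2$ and $s<s_0<0.26$.

Let $W'$ be the union of $W_r\cap H$ and its mirror image across the boundary of $H$. Write $\Area(W')=4\pi\sin^2\beta$, the area of a cap of radius $2\beta$. Lemma \ref{small} gives $\sin\beta\le\sqrt3\,s$.

A point of $H$ is at least as close to another point of $H$ as to that point's mirror image. By Lemma \ref{inside}, the half of the $\delta$-neighborhood of $W'$ lying in $H$ is therefore contained in $\Omega$. The isoperimetric inequality now gives
$$\frac{\Area(W_r\cap H)}{\Area(\Omega\cap H)}\le\frac{\sin^2\beta}{\sin^2(\beta+\delta/2)}.$$
The right side increases with $\beta$, and $\delta/2=\frac{\pi}{12}-\theta$. So it is at most $3s^2/\sin^2(\frac{\pi}{12}+\phi)$, where $\phi=\arcsin(\sqrt3\,s)-\theta$. It remains to check that $\sin(\frac{\pi}{12}+\phi)\ge s_0+0.7s$.

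The subtraction formula gives
$$\sin\phi=\frac{2s}{\sqrt{3-3s^2}+\sqrt{1-3s^2}}.$$
Using $\sqrt{1-z}\le1-z/2$ for the lower bound and $s<0.26$ for the upper bound,
$$(\sqrt3-1)\,s\,\Big(1+\frac{\sqrt3}{2}s^2\Big)\le\sin\phi\le0.8s.$$
The upper bound implies $s_0(1-\cos\phi)=s_0\sin^2\phi/(1+\cos\phi)\le0.09s^2$. Since $(\sqrt3-1)\cos\frac{\pi}{12}=1/\sqrt2$,
$$\sin\Big(\frac{\pi}{12}+\phi\Big)\ge s_0+s\,(0.707-0.09s+0.6s^2)\ge s_0+0.7s.$$
The last step holds because $0.6s^2-0.09s+0.007$ has negative discriminant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{end}]
Place the end $x$ at the origin, and let $H$ be the hemisphere of directions pointing away from its axis. The territories miss $B(1)$, and the disjoint sets $\Omega_j\cap H$ have total area at most $2\pi$. Integrate in polar coordinates, apply Lemma \ref{ratio} to each neighbor, and substitute $V=r^3$:
$$\Vol(E_x)\ge\frac{2\pi}{3}\Big(r_0^3-\int_1^{r_0^3}F(X)\,\mathrm{d}V\Big),\qquad X=\frac{1-V^{-1/3}}{1-1/r_0}.$$
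Since $F'(X)=3(1+0.7\sqrt X)^{-3}$, the function $F$ is increasing and concave. As $X$ is concave in $V$, so is the integrand. The midpoint rule therefore overestimates the integral. Four equal subintervals give the following values.
$$\begin{array}{c|cccc}
V&1.06745\dots&1.20235\dots&1.33725\dots&1.47215\dots\\ \hline
X\le&0.161&0.445&0.690&0.903\\
F(X)\le&0.295&0.621&0.828&0.977
\end{array}$$
The mean of the last row is less than $0.681$, and $r_0^3-1>0.5396$. Thus
$$\Vol(E_x)\ge\frac{2\pi}{3}(1+0.319\cdot0.5396)>2.454>\frac{17}{24}\sqrt{12}.\qedhere$$
\end{proof}

\section{Density Calculation}\label{calc}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_1,\dots,C_M$ be the members of $\mathscr{C}$ contained in $B(R-r_0)$, and form their truncated Dirichlet cells. Each $D_i$ consists of its slices and two end pieces. By Fubini's theorem and Propositions \ref{qual} and \ref{end},
$$\Vol(D_i)\ge\sqrt{12}\,t+2\cdot\frac{17}{24}\sqrt{12}=\sqrt{12}\Big(t+\frac{17}{12}\Big).$$
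The cells lie in $B(R)$ and overlap in volume zero, so $\Vol(B(R))\ge M\sqrt{12}\,(t+\frac{17}{12})$. Therefore
$$\rho(\mathscr{C},R-r_0,R)=\frac{M\pi(t+\frac43)}{\Vol(B(R))}\le\frac{\pi}{\sqrt{12}}\cdot\frac{t+\frac43}{t+\frac{17}{12}}.$$
The bound on $\rho^+$ follows from $\rho(\mathscr{C},R,R)=(1+r_0/R)^3\rho(\mathscr{C},R,R+r_0)$.
\end{proof}

\section{Consequences and open questions}

\subsection{A simpler form for flat ends}
The following replaces the estimate $\pi/\sqrt{12}+10/t$ of \cite{Ku}.

\begin{theorem}
For every $t>0$, every packing $\mathscr{Z}$ of $\mathbb{R}^3$ by $t$-cylinders satisfies
$$\rho^+(\mathscr{Z})\le\frac{\pi}{\sqrt{12}}+\frac{7}{12t}.$$
\end{theorem}

\begin{proof}
For $t<18/5$ the right side exceeds $1$. Otherwise, Corollary \ref{flat} rearranges to $\rho^+\le\pi/\sqrt{12}+7\rho^+/(12t)$, and $\rho^+\le1$.
\end{proof}

\subsection{Examples}
In the table, the earlier bound is the smaller of (\ref{fk}) and (\ref{ku}), transferred to flat ends as in Corollary \ref{flat}. Entries are rounded to four places. Parallel $t$-cylinders attain $\pi/\sqrt{12}\approx0.9069$ for every $t$.

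\begin{center}
\begin{tabular}{rccccc}
\toprule
&\multicolumn{3}{c}{Capped $t$-cylinders}&\multicolumn{2}{c}{$t$-cylinders}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-6}
$t$&Packing (\ref{tj})&New bound&Earlier bound&New bound&Earlier bound\\
\midrule
2&0.8321&0.8848&0.8995&--&--\\
10&0.8835&0.9003&0.9288&0.9631&0.9922\\
100&0.9042&0.9062&0.9401&0.9122&0.9464\\
1000&0.9066&0.9068&0.9152&0.9074&0.9159\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Mixed lengths}
Sections \ref{setup}--\ref{ends} do not require the axes to be congruent or bounded. This gives a sharp extension of the theorem of \cite{BK}.

\begin{theorem}
Let $\{C_i\}$ be a packing of $\mathbb{R}^3$ by closed unit neighborhoods of lines, rays, and segments of length at least $8/5$, in any mixture. Then
$$\limsup_{R\to\infty}\sum_i\frac{\Vol(C_i\cap B(R))}{\Vol(B(R))}\le\frac{\pi}{\sqrt{12}}.$$
The hexagonal packing of parallel bi-infinite cylinders attains equality.
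\end{theorem}

\begin{proof}
Form the cells of the finitely many bodies that meet $B(R)$. Suppose that, within $B(R+1)$, their axes have total length $\mu$ and $M$ ends. The bodies cover volume at most $\pi(\mu+\frac23M)$ in $B(R)$. The corresponding slices and end pieces lie in $B(R+1+r_0)$ and fill volume at least $\sqrt{12}\,(\mu+\frac{17}{24}M)$. Compare these volumes and let $R\to\infty$.
\end{proof}

\subsection{Questions and remarks}
Proposition \ref{qual} needs some lower bound on the lengths. Take five segments of length $2/5$ in the plane of a slice $d_x$, tangent at their midpoints to the circle of radius $2$ about $x$, and equally spaced around it. They are more than $2$ apart, yet even the untruncated slice has area $3.448\ldots<\sqrt{12}$. The least admissible length thus lies between $2/5$ and $8/5$.

Corollary \ref{gap} confirms the sign and order of the correction predicted by Torquato and Jiao, but it does not prove their conjecture. That would require replacing $17/12=1.416\dots$ by $2\sqrt6/3=1.632\dots$ in Theorem \ref{main}. At $t=0$, their conjecture is Hales's theorem on sphere packings \cite{Ha}.

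Wilker's conjecture \cite{Wi}, that $t$-cylinders have packing density exactly $\pi/\sqrt{12}$, is also not settled here. Corollary \ref{flat} discards the material between each flat end and its inscribed cap. A footprint inequality for flat ends might recover part of that loss.

\end{document}
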